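\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}

\title[Non-periodic stable sets]{The Accumulation Lemma for Non-Periodic Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip +3pt

\begin{abstract}
Let $f$ be an area preserving homeomorphism between open subsets of a surface, possibly with boundary, and let $K$ be a compact connected invariant set. The accumulation lemma says that $K$ contains each branch of a periodic saddle that it meets. We extend it to non-periodic stable sets. If the forward orbit of $x\in K$ accumulates on a saddle without converging to the orbit of that saddle, then $K$ contains every point asymptotic to $x$. If $f$ is $C^{1+\alpha}$ and the area is smooth, then for \emph{every} $x\in K$ the set of points exponentially asymptotic to $x$ either lies in $K$ or is the stable manifold of a hyperbolic periodic point. For this we show that an orbit in the frontier of a residual domain of $K$ which accumulates on a saddle must converge to the orbit of the saddle.
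\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $K$ be a compact connected invariant set of an area preserving surface map. By the \emph{accumulation lemma}, a stable or unstable branch of a periodic saddle is either disjoint from $K$ or contained in $K$. The lemma is due to Mather \cite[Cor.~8.3]{Mat1}; see Franks and Le Calvez \cite[Lemma~6.1]{FLC} for the sphere. The most general version known to us is that of Oliveira and Contreras \cite[Thm.~4.3]{OC1}, which allows boundary and partially defined maps. It underlies the results on closures of branches and on homoclinic points in \cite{Mat1}, \cite{KLN} and \cite{OC2}.

All these versions concern orbits that converge to a periodic orbit. This leaves out, for instance, all but countably many of the stable manifolds of a horseshoe. In this paper we remove the restriction, still allowing boundary and partially defined maps.

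Theorem~\ref{TA} is for homeomorphisms and contains the theorem of Oliveira and Contreras. It adds that if $x\in K$ and $\omega(x)$ is infinite and contains a saddle, then $K$ contains the whole stable set
$$
W^s(x)=\{\,y : d(f^nx,f^ny)\to0\,\}.
$$
This set is not assumed to be a curve, or even to be connected.

Theorem~\ref{TB} is for $C^{1+\alpha}$ maps preserving a smooth area, and has no hypothesis on the point $x\in K$. It says that the strong stable set
$$
W^{ss}(x)=\{\,y : \limsup\nolimits_n\tfrac1n\log d(f^nx,f^ny)<0\,\}
$$
lies in $K$ unless it is the stable manifold of a hyperbolic periodic point, in which case the classical lemma applies. Thus $K$ contains every non-periodic stable manifold that it meets, whether this comes from a hyperbolic set, from Pesin theory, or from an orbit with no regularity at all. Using $f^{-1}$ one gets the same results for unstable sets.

Neither theorem assumes that periodic points are non degenerate or that there are no connections, and the genus, the orientability and the isotopy class are arbitrary. The periodic exception is necessary, as one loop of a figure eight separatrix shows. A horseshoe shows that $K$ has to be connected, and the Plykin attractor shows that the results fail for dissipative maps.

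Both theorems come from a study of the frontier of a residual domain of $K$. By Theorem~\ref{TC}, an orbit in such a frontier which accumulates on a saddle converges to the orbit of the saddle. In the smooth case every point of the frontier has zero Lyapunov exponent, except for the points in stable manifolds of hyperbolic periodic orbits.

Several earlier results are close to Theorem~\ref{TC}. Koropecki, Le Calvez and Nassiri \cite{KLN} relate periodic points in the frontier to the rationality of the prime end rotation number. Mather \cite{Mat1} and Oliveira and Contreras \cite{OC2} obtain connections from fixed prime ends when the fixed points are non degenerate. The survey \cite{KN} reports further work of Koropecki, Le Calvez and Nassiri on recurrence in the frontier of an invariant disk, and we claim no novelty for Theorem~\ref{TC}.(1) in the case of a disk in the sphere. Arnaud and Berger \cite{AB} proved, without area preservation, that an ergodic hyperbolic measure on an invariant Jordan curve of a $C^{1+\alpha}$ map is periodic.

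The main step is Proposition~\ref{Psector}. We draw a thin ladder along an unstable branch, order its crosscuts by the area that they cut off, and prove by counting that an orbit of the frontier runs through the ladder at most once. Comparing such areas goes back to Cartwright and Littlewood \cite{CL}. The idea of combining maximal crosscuts with an intersection argument comes from \cite[Lemma~4.6]{KLN} and from the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT}. For the smooth case we also use small rectangles bounded by invariant manifolds of periodic points, following de Carvalho and Paternain \cite{dCP} and Buzzi, Crovisier and Sarig \cite[\S2.5]{BCS}.

\section{Notation and definitions.}\label{Snot}

Throughout, $S$ is a connected surface, possibly with boundary, with a metric $d$. Closures and frontiers in $S$ are written $\cl$ and $\fr$. The \emph{area} $\mu$ is a Borel measure which is finite on compact sets and positive on non-empty open sets. The map $f$ is an area preserving homeomorphism from an open set $S_0\subset S$ onto an open subset of $S$. The set $K\subset S_0$ is non-empty, compact and connected, and $f(K)=K$. The components of $S-K$ are its \emph{residual domains}.

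The inverse and the iterates of $f$, on their natural domains, satisfy the same hypotheses. Since $f$ is injective, a point with an iterate in $K$ belongs to $K$. In the definitions of $W^s(x)$ and $W^{ss}(x)$ it is understood that all forward iterates of $y$ are defined.

A periodic point $p$ is a \emph{saddle} if there are $r\ge1$, $\lambda>1$ and continuous coordinates centered at $p$ in which
$$
f^r(u,v)=(\lambda^{-1}u,\lambda v).
$$
If $p\in\partial S$, the coordinates take values in a half plane bounded by an axis. We always rescale them so that this formula and its inverse hold for $|u|,|v|\le1$. A \emph{stable branch} of $p$ is the set of points sent by some $f^{rn}$, $n\ge0$, into a given component of $\{0<|u|\le1,\ v=0\}$. \emph{Unstable branches} are the stable branches of $f^{-1}$.

By the \emph{smooth case} we mean that $S$ is smooth, $d$ is riemannian, $\mu$ has a positive continuous density, and $f$ is a $C^{1+\alpha}$ diffeomorphism onto its image, with $\alpha>0$. The two Lyapunov exponents of an ergodic probability on $K$ then add up to zero. The probability is \emph{hyperbolic} if they do not vanish. Hyperbolic periodic points are saddles by the Hartman--Grobman theorem.

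As in \cite[\S4]{OC1}, the boundary can be removed by passing to the double of $S$. We put a copy of $f$ and of $\mu$ on each half and keep $K$ in the first half. This preserves the topological hypotheses, and saddles remain saddles. In sections \ref{Scol} and \ref{Slad} we assume that $\partial S=\emptyset$.

\section{Collars and crosscuts.}\label{Scol}

\subsection{Ideal boundary points.}\quad

A \emph{collar} of $K$ is a relatively compact open set $V\subset S-K$ whose closure in $S-K$ is homeomorphic to $\mathbb S^1\times[0,1[$, with $V$ corresponding to $\mathbb S^1\times\,]0,1[$. Its \emph{rim} $\xi$ corresponds to $\mathbb S^1\times\{0\}$ and its \emph{subcollars} $V_s$ correspond to $\mathbb S^1\times\,]s,1[$. By compactness, every neighborhood of $K$ contains the closure of a subcollar, and
\begin{equation}\label{near}
\text{each subcollar contains all points of $V$ close enough to $K$.}
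\end{equation}

The subcollars of $V$ define an ideal boundary point, or end, $b$ of a residual domain. Its \emph{impression}
$$
Z(b)=\textstyle\bigcap_s\cl V_s=K\cap\cl V
$$
is compact and connected, and $\fr V=\xi\cup Z(b)$. A sequence \emph{converges to $b$} if it is eventually in each subcollar. Let $E(K)$ be the set of all the ends defined by collars of $K$. Distinct ends have disjoint collars. The image under $f$ of a small collar is a collar, so $f$ induces a bijection $f_*$ of $E(K)$, and $Z(f_*b)=f(Z(b))$.

We use the following topological result; see \cite[Lemma~2.3]{Mat1} and \cite[Prop.~3.12 and \S3.4]{OC1}.

\begin{Proposition}\label{Pends}
A residual domain $U$ has finitely many ends $b_1,\dots,b_m$ in $E(K)$. If we choose a collar for each of them, their union contains all points of $U$ close enough to $K$. In particular $\fr U=Z(b_1)\cup\dots\cup Z(b_m)$.
\end{Proposition}

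The first part of the next lemma is essentially \cite[Prop.~4.1]{OC1}.

\begin{Lemma}\label{Lper}\quad
\begin{enumerate}
\item Every $b\in E(K)$ is periodic under $f_*$.
\item If $y\notin K$ and $d(f^ny,K)\to0$, then there are $b\in E(K)$ and $r\ge1$ such that $f_*^rb=b$ and $f^{rn}y\to b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N\subset S_0$ be a compact bordered surface with $K$ in its interior. A residual domain which does not lie in $N$ contains a component of $\partial N$, so there are finitely many of these. If a residual domain $U$ lies in $N$, then $f(U)$ is open, connected, disjoint from $K$ and has its frontier in $K$. So it is a residual domain with the same area.

Let $(U_n)$ be a sequence of residual domains with $f(U_n\cap S_0)\cap U_{n+1}\ne\emptyset$ for all $n$. Then some domain occurs infinitely often in it. Otherwise $U_n\subset N$ and $U_{n+1}=f(U_n)$ for all large $n$, and $N$ would contain infinitely many disjoint sets of the same positive area.

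For (1) apply this to the domains of the ends $f_*^nb$. By Proposition~\ref{Pends} two of these ends coincide, and $f_*$ is a bijection.

For (2) apply it to the domains containing the points $f^ny$. By Proposition~\ref{Pends} a subsequence of $(f^ny)$ converges to some $b'\in E(K)$. Let $r$ be the period of $b'$, let $V$ be a collar of $b'$, and take $s$ with $f^r(V_s)\subset V$. By \eqref{near}, for large $m$ the condition $f^my\in V$ implies $f^{m+r}y\in V$. Hence $f^{m+rn}y\to b'$ for some $m$, and we take $b=f_*^{-m}b'$.
\end{proof}

\subsection{Crosscuts.}\quad

Let $V$ be a collar of $b$ and suppose that $Z(b)$ has more than one point. We need three facts from the theory of prime ends; see \cite{Mat2} and \cite[\S2]{OC2}.
\begin{enumerate}[(P1)]
\item Adding the circle of prime ends $C(b)$ to $\xi\cup V$ gives a closed annulus $\widehat V$.
\item A path in $V$ which converges in $S$ to a point of $K$ converges in $\widehat V$ to a point of $C(b)$. Paths with different limits in $K$ have different limits in $C(b)$.
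\item The construction is topologically invariant and depends only on the closure of a small subcollar. So if $f_*b=b$, then $f$ extends continuously to a homeomorphism $\hat f$ of $C(b)$.
\end{enumerate}
The limits in $K$ of the paths in (P2) are called \emph{accessible}. They are dense in $Z(b)$, as one sees by following a short arc from a point of $V$ to a nearby point of $Z(b)$ until it first meets $K$.

A \emph{crosscut} is an open arc $c\subset V$ whose closure is an arc with two distinct endpoints in $K$. It divides $V$ into two components. Let $D(c)$ be the one whose closure misses $\xi$, and let $I(c)$ be the open arc of $C(b)$ cut off with it. Then $D(c)\cup I(c)$ is open in $\widehat V$. Put
$$
a(c)=\mu(D(c))>0.
$$
If $c\subset V_s$ then $D(c)\subset V_s$. Since $\mu(V)<\infty$ and $\bigcap_sV_s=\emptyset$, it follows from \eqref{near} that
\begin{equation}\label{small}
a(c)\to0\quad\text{as}\quad\diam c\to0.
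\end{equation}
Suppose that $f_*b=b$, and that $g=f^i$, $i\in\Z$, is defined on $\cl V_s$ with $g(V_s)\subset V$. If $c\subset V_s$, then $gD(c)$ is connected, is open and closed in $V-gc$, and its closure misses $\xi$. Therefore
\begin{equation}\label{equiv}
D(gc)=gD(c),\qquad I(gc)=\hat gI(c),\qquad a(gc)=a(c).
\end{equation}

This already gives the periodic accumulation lemma, by the argument of \cite{Mat1} and \cite{OC1}.

\begin{Proposition}\label{Pbranch}
A branch of a saddle which meets $K$ is contained in $K$.
\end{Proposition}

\begin{proof}
We may assume that the branch $L$ is stable and that $f$ itself is linear at the saddle $p$. Then $K$ contains $p$ and a point $z\in L$ of the local axis. Every point of $L$ has an iterate in the segment $[p,z]$, so it is enough to show that $[p,z]\subset K$.

If not, let $\beta$ be a component of $[p,z]-K$. Lemma~\ref{Lper}.(2), applied to a point of $\beta$, gives an integer $r$ and an end $b$, with a collar $V$. For large $n$ the arc $c_n=f^{rn}\beta$ meets $V$ and is too small to meet $\xi$, so it is a crosscut. By \eqref{near} and \eqref{equiv}, $a(c_n)$ is eventually constant. This contradicts \eqref{small}.
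\end{proof}

\section{The ladder in a sector of a saddle.}\label{Slad}

In this section $p\in K$ is a saddle at which $f(u,v)=(\lambda^{-1}u,\lambda v)$, and $Q$ is the sector $]0,1[^2$. Following \cite{OC2}, a set $X$ \emph{accumulates on $Q$} if $p\in\cl(X\cap Q)$. If the forward orbit of a point accumulates on $Q$, then so does its forward orbit under any positive iterate of $f$.

\begin{Proposition}\label{Psector}
Let $b\in E(K)$ be fixed by $f_*$ and suppose that $Z(b)$ accumulates on $Q$. Let $x$ be a point such that either
\begin{enumerate}
\item $x\in Z(b)$, or
\item $f^nx$ converges to a fixed end $b'\in E(K)$ different from $b$.
\end{enumerate}
Then the forward orbit of $x$ does not accumulate on $Q$.
\end{Proposition}

The proof takes the rest of the section. Suppose that the forward orbit of $x$ does accumulate on $Q$.

The compact invariant set $Z(b)$ accumulates on $Q$, so it meets $\{0\}\times\,]0,1]$. By Proposition~\ref{Pbranch},
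\begin{equation}\label{axis}
\{0\}\times[0,1]\subset K.
\end{equation}

\subsection{The choice of an iterate.}\quad

Homology and intersection numbers are taken modulo $2$. If $O$ is a relatively compact open neighborhood of $K$, the intersection form on $H_1(O)$ has finite rank, because $O$ lies in a compact bordered surface. Fix $O$ for which this rank is least. Let $H$ be the quotient of $H_1(O)$ by the radical of the form. It is a finite vector space with a non degenerate form.

Let $O'=O\cap f^{-1}(O)$. The inclusion and $f$ induce two maps $H_1(O')\to H$ which preserve intersection numbers. The form on $H_1(O')$ has rank at least $\dim H$. Hence both maps are onto, and the kernel of each is the radical of $H_1(O')$. So there is an automorphism $A$ of $H$ such that
$$
[f\ell]=A[\ell]\qquad\text{for every cycle $\ell$ in $O'$.}
$$
Let $q$ be twice the order of $A$, and put $g=f^q$. Then $\hat g$ preserves the orientation of $C(b)$, and
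\begin{equation}\label{sumA}
1+A+\dots+A^{jq-1}=0\qquad\text{for all } j\ge1.
\end{equation}

Fix a collar $V$ of $b$, with rim $\xi$, such that $\cl V\subset O'$. In case (2) fix also a collar $V'\subset O'$ of $b'$ which is disjoint from $\cl V$.

\subsection{The ladder.}\quad

Let $M\ge5$ be an integer. Choose a subcollar $V_s$ such that $f^i$ is defined on $\cl V_s$ and $f^i(V_s)\subset V$ for $|i|\le2Mq$.

On $[0,1]\times\,]0,1]$ we use the coordinates
$$
h=uv,\qquad t=\frac{\log v}{q\log\lambda}+t_0+\sigma\,(h-h_0).
$$
In them $f(t,h)=(t+\frac1q,h)$ and $g(t,h)=(t+1,h)$. Here $h_0>0$ is the value of $uv$ at a point of $Z(b)\cap Q$ close to $p$. The constant $t_0\in[M+2,M+3[$ is chosen so that a forward $g$-iterate of that point has coordinates $(0,h_0)$. The constant $\sigma\in[-1,1]$ is arbitrary until \S\ref{Scount}. Let
$$
R=\{\,|t|\le M,\ 0\le h\le h_0\,\}.
$$
As $h_0\to0$ this rectangle approaches the segment \eqref{axis}, uniformly in $t_0$ and $\sigma$. So by \eqref{near} we can take $h_0$ so small that $R$ is a closed disk in the chart and
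\begin{equation}\label{thin}
R\subset O'-\xi,\qquad R\cap V\subset V_s.
\end{equation}
In case (2) we require the analogous conditions for $V'$ too. Note that every point of $Q$ close enough to $p$ has forward $g$-iterates in the interior of $R$, and one of them has $0\le t<1$.

The \emph{ladder} $G$ is the union of $\partial R$ and the \emph{rungs} $\{j\}\times[0,h_0]$, where $j\in\Z$ and $|j|\le M$. The components of $R-G$ are its \emph{cells}. The bottom side of $R$ and the endpoints of all the rungs lie in $K$. Since $R$ misses $\xi$, each component of $G\cap V$ is a crosscut. It lies either in a rung, or in the top side between two consecutive rungs. Let $\cC$ be the set of these crosscuts. The \emph{index} of $c\in\cC$ is the integer $j=\ind c$ such that $c\subset\{j\le t<j+1\}$.

We write $w+j$ and $c+j$ for translates by $(j,0)$, with $j\in\Z$. If $c\in\cC$ and $c+j\subset R$, then $c+j=g^jc$ belongs to $\cC$, and \eqref{equiv} applies to $g^j$ and $c$.

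For each $\delta>0$ only finitely many elements of $\cC$ have diameter larger than $\delta$. Hence $\cC$ is locally finite in $V$, and by \eqref{small},
\begin{equation}\label{finite}
\{\,c\in\cC: a(c)>\delta\,\}\ \text{ is finite for each }\delta>0.
\end{equation}
Write $c\prec c'$ if $c\cup D(c)\subset D(c')$. This implies $I(c)\subset I(c')$ and $a(c)<a(c')$. The relation is preserved by translations which keep both crosscuts in $R$. Two distinct crosscuts which are not comparable have disjoint sets $D(\cdot)\cup I(\cdot)$.

By \eqref{finite}, the crosscuts above $c$ form a finite chain. If it is empty, $c$ is \emph{maximal}. Otherwise its least element is the \emph{parent} $c^+$ of $c$. The components of $V-G$ are the following:
\begin{itemize}
\item a component $\Omega$ adjacent to $\xi$, whose frontier in $V$ is the union of the maximal crosscuts;
\item for each $c\in\cC$, a component $\Omega(c)\subset D(c)$, whose frontier in $V$ consists of $c$ and of the crosscuts with parent $c$.
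\end{itemize}
By local finiteness, two points in the frontier in $V$ of one of these components can be joined by a path through that component. The connected set $\Omega$ misses $\partial R$ and is not contained in $R$. So $\Omega\cap R=\emptyset$, and the maximal crosscuts lie in $\partial R$.

The set $Z(b)$ meets the interior of $R$, and therefore so does $V$. As $V\not\subset R$, we get $\cC\ne\emptyset$. By \eqref{finite} there is a crosscut at which $a$ is largest. All its translates in $R$ have the same value of $a$, so they are maximal and lie in $\partial R$. Thus it does not lie in a rung, and we have found
\begin{equation}\label{peaks}
\text{maximal crosscuts } c^*_j=c^*_0+j \text{ in the top side, with } \ind c^*_j=j,\ -M\le j<M.
\end{equation}

\subsection{Linking.}\quad

Two disjoint pairs of points, or of arcs, in a circle are \emph{linked} if they alternate.

\begin{Claim}\label{Cparity}
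Let $w$ and $w+j$, with $j\ge1$, be points of $V$ in the top side of $R$, and let $\gamma$ be a path joining them whose interior lies in $V-R$. Let $\gamma'$ be a path joining two other points of $\partial R$ whose interior lies in $O-(R\cup\xi)$. Then $\gamma\cdot\gamma'=1$ if and only if the two pairs of endpoints are linked in $\partial R$.
\end{Claim}

\begin{proof}
Close $\gamma$ and $\gamma'$ with arcs $\kappa$ and $\kappa'$ through the interior of $R$, obtaining cycles $\ell$ and $\ell'$ in $O$. Then
$$
\ell\cdot\ell'=\gamma\cdot\gamma'+\kappa\cdot\kappa',
$$
and $\kappa\cdot\kappa'=1$ exactly when the pairs are linked. So we have to prove that $\ell\cdot\ell'=0$.

By \eqref{thin}, both $w$ and $f(w)$ lie in $V_s$. Join them by a path in $V_s$ and close it with the horizontal segment between them, obtaining a cycle $\ell_0$. For $0\le i<jq$ the cycle $f^i\ell_0$ lies in $V\cup R\subset O'$. By \eqref{sumA}, the sum $\ell_1$ of these cycles vanishes in $H$. Hence $\ell_1\cdot\ell'=0$.

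Like $\ell$, the cycle $\ell_1$ consists of a path in $V$ and a path in $R$, each joining $w$ to $w+j$. So $\ell+\ell_1$ is the sum of a cycle in the annulus $V$ and a cycle in the disk $R$. It is therefore homologous in $O$ to a multiple of $\xi$. Since $\ell'$ misses $\xi$, we get $\ell\cdot\ell'=\ell_1\cdot\ell'=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psector} in case \textup{(2)}]
The orbit of $x$ enters the interior of $R$ at arbitrarily large times, so $V'$ meets that interior. Hence $V'$ meets $G$ in crosscuts, $Z(b')$ is not a point, and the construction of \eqref{peaks} applies to $V'$ as well. It gives a path $\gamma'\subset V'$, with interior outside $R$, which joins points of the top side with $1<t<2$ and $3<t<4$. Let $\gamma$ join a point $w\in c_0^*$ to $w+2$ through $\Omega$. The endpoints of these paths are linked, but the paths are disjoint because $V\cap V'=\emptyset$. This contradicts Claim~\ref{Cparity}.
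\end{proof}

From now on we are in case (1).

\begin{Claim}\label{Clink}
Let $c$, $c+j$, $c'$, $c''$ be four distinct maximal crosscuts, with the first two in the top side. Then $\{c,c+j\}$ and $\{c',c''\}$ are linked in $\partial R$ if and only if $\{I(c),I(c+j)\}$ and $\{I(c'),I(c'')\}$ are linked in $C(b)$.
\end{Claim}

\begin{proof}
Take paths through $\Omega$: a path $\gamma$ from some $w\in c$ to $w+j$, and a path $\gamma'$ from $c'$ to $c''$. Prolong them to $C(b)$ inside the four disjoint sets $D(\cdot)\cup I(\cdot)$. This creates no new intersections. Capping $\widehat V$ along $\xi$ gives a disk bounded by $C(b)$, so $\gamma\cdot\gamma'=1$ exactly when the new endpoints are linked. Now apply Claim~\ref{Cparity}.
\end{proof}

\begin{Claim}\label{Cfix}
The map $\hat g$ has a fixed point in $C(b)$.
\end{Claim}

\begin{proof}
By Claim~\ref{Clink}, the arcs $I(c^*_j)$ and $I(c^*_{j+1})$ are neighbors among the $2M$ disjoint arcs $I(c^*_{-M}),\dots,I(c^*_{M-1})$. So these arcs appear in this cyclic order for one of the orientations of $C(b)$. The map $\hat g$ preserves orientation and sends each of them, except the last, to the next. Hence $2M-1$ iterates move a point of the first arc by less than one turn, and the rotation number of $\hat g$ is within $1/(2M-1)$ of an integer. Since $g$ does not depend on $M$, the rotation number is zero.
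\end{proof}

Now fix $M=5$, and call a crosscut \emph{central} if its index lies in $[-3,3]$.

\begin{Claim}\label{Clocal}\quad
\begin{enumerate}[(a)]
\item If $c$ is central and not maximal, then $|\ind c^+-\ind c|\le1$.
\item If $c$ and $c+i$ are central, then either both are maximal, or neither is and $(c+i)^+=c^++i$.
\end{enumerate}
\end{Claim}

\begin{proof}
Both $c$ and $c^+$ lie in the frontier of $\Omega(c^+)$. If this component is contained in a cell, (a) is clear. Otherwise it is disjoint from $R$, and $c$, $c^+$ lie in $\partial R$. Being central, $c$ lies in the top side. Let $j=\ind c$. If (a) fails, then $\{c,c^+\}$ and $\{c^*_{j-1},c^*_{j+1}\}$ are linked in $\partial R$. But the first pair is joined through $\Omega(c^+)$ and the second through $\Omega$, by disjoint paths. This contradicts Claim~\ref{Cparity}.

For (b), suppose that $c$ is not maximal. By (a) the translate $c^++i$ lies in $R$. Then $c+i\prec c^++i$, so $c+i$ is not maximal and $(c+i)^+\preceq c^++i$. Exchanging the roles of $c$ and $c+i$ completes the proof.
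\end{proof}

\subsection{Counting the passages.}\label{Scount}\quad

Let $F$ be the cell $]0,1[\,\times\,]0,h_0[$. The forward $g$-orbit of $x$ runs through $R$ at two different heights in $]0,h_0[$. Choose $\sigma$ so that neither of these two passages has integer values of $t$. Then the orbit has two distinct points in $F$, so the open set $F\cap g^{-k}(F)$ meets $Z(b)$ for some $k\ge1$. As $g(F)\cap F=\emptyset$, we have $k\ge2$. By density there is an accessible point $z\in Z(b)$ with
$$
z\in F,\qquad g^kz\in F.
$$

Let $\beta$ be a path in $V$ converging to $z$, let $e_0\in C(b)$ be its limit in $\widehat V$, and put $e_n=\hat g^ne_0$ for $n\in\Z$. Define
$$
\cX=\{\,(c,n)\in\cC\times\Z\ :\ \ind c=0,\ e_n\in I(c)\,\}.
$$
Call $(c,n)\in\cX$ \emph{final} if $c$ is maximal. For the other pairs define
$$
\Pi(c,n)=(c^+-i,\ n-i),\qquad\text{where } i=\ind c^+.
$$
This pair belongs to $\cX$ because $e_n\in I(c)\subset I(c^+)$. Call a pair in $\cX$ \emph{initial} if it is not in the image of $\Pi$.

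\begin{Claim}\label{Cfinal}
There is at most one final pair.
\end{Claim}

\begin{proof}
Let $(c,m)$ and $(c',n)$ be final. Then $c$ and $c'$ lie in the top side. By Claim~\ref{Clocal}.(b) the crosscuts $c+2$, $c'+1$ and $c'+3$ are maximal. The pairs $\{c,c+2\}$ and $\{c'+1,c'+3\}$ are linked in $\partial R$. So by Claim~\ref{Clink} the pairs $\{e_m,e_{m+2}\}$ and $\{e_{n+1},e_{n+3}\}$ are linked in $C(b)$.

In particular $e_0$ is not fixed. Remove from $C(b)$ a fixed point given by Claim~\ref{Cfix}. In the remaining interval the sequence $(e_j)_{j\in\Z}$ is strictly monotone. Therefore one of $n+1$, $n+3$ equals $m+1$, which gives $n\le m$. By symmetry $n=m$. Then $I(c)$ meets $I(c')$, and since both crosscuts are maximal, $c=c'$.
\end{proof}

\begin{Claim}\label{Cinitial}
There is at most one initial pair.
\end{Claim}

\begin{proof}
First we show that $\Pi$ is injective. Suppose that $\Pi(c_1,n_1)=\Pi(c_2,n_2)=(c,m)$, and let $i_1$, $i_2$ be the indices of $c_1^+$, $c_2^+$. By Claim~\ref{Clocal}, the crosscuts $c_1-i_1$ and $c_2-i_2$ both have parent $c$. Their arcs $I(\cdot)$ both contain $e_m$. Distinct crosscuts with the same parent are not comparable, so $c_1-i_1=c_2-i_2$. Comparing indices gives $i_1=i_2$, and then $(c_1,n_1)=(c_2,n_2)$.

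The map $\Pi$ strictly increases the value of $a$ on the first coordinate. By \eqref{finite}, every pair reaches a final pair after finitely many steps. So if $X_1$ and $X_2$ are initial, Claim~\ref{Cfinal} gives $\Pi^{j_1}X_1=\Pi^{j_2}X_2$, say with $0\le j_1\le j_2$. By injectivity $X_1=\Pi^{j_2-j_1}X_2$. Since $X_1$ is initial, $j_1=j_2$ and $X_1=X_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psector} in case \textup{(1)}]
We show that each of the two visits to $F$ produces an initial pair.

Let $m\in\{0,k\}$. A tail of the path $g^m\beta$ lies in $F\cap V$, hence in a component $\Omega(c)\subset F$ of $V-G$. Then $c\subset\fr F$, so $i_m=\ind c$ is $0$ or $1$. The limit $e_m$ of this tail belongs to the closure of $I(c)$. It is not an endpoint of $I(c)$, by (P2), because $g^mz\in F$ is not an endpoint of $c$. So $e_m\in I(c)$, and
$$
X_m=(c-i_m,\ m-i_m)\in\cX.
$$
If $c'\prec c$, then $D(c')\cup I(c')$ is an open subset of $\widehat V$ which misses $\Omega(c)$. Hence
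\begin{equation}\label{last}
e_m\notin I(c')\qquad\text{for all } c'\prec c.
\end{equation}
Suppose that $X_m=\Pi(c_1,n)$. By the definition of $\Pi$ this means that $c_1^+=c+(n-m)$, where $|n-m|\le2$ by Claim~\ref{Clocal}.(a). Then $c'=c_1-(n-m)$ satisfies $c'\prec c$ and $e_m\in I(c')$, against \eqref{last}. So $X_m$ is initial.

By Claim~\ref{Cinitial}, $X_0=X_k$. Therefore $k=i_k-i_0\le1$, which contradicts $k\ge2$.
\end{proof}

\section{Hyperbolic measures.}\label{Shyp}

In this section we are in the smooth case, and $S$ may have boundary. We use Katok's closing lemma in the following form.

\begin{Proposition}\label{PKatok}
Let $\nu$ be an ergodic hyperbolic probability on $K$ without atoms. There are a $C^1$ chart in $S-\partial S$ containing $[-1,1]^2$, a set $P\subset[-\frac14,\frac14]^2$ of hyperbolic periodic points with $\nu(\cl P)>0$, and constants $C>0$ and $\theta\in\,]0,1[$, with the following property. Each $p\in P$ lies on two $C^1$ graphs over $[-1,1]$,
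$$
w^s(p)=\{v=\varphi_p(u)\},\qquad w^u(p)=\{u=\psi_p(v)\},\qquad |\varphi_p'|,\,|\psi_p'|\le\tfrac12,
$$
and for all $n\ge0$ the arcs $f^nw^s(p)$ and $f^{-n}w^u(p)$ are defined and have diameter at most $C\theta^n$.
\end{Proposition}

The points of $P$ are obtained by closing the recurrent orbits in a small piece of a Pesin set, and the graphs are their admissible local invariant manifolds. See the Main Lemma of \cite{Kat}, \cite[\S S.4]{KM} and \cite[\S4]{dCP}, and for the uniform contraction also \cite[Prop.~6.3]{Sar}. The construction takes place in arbitrarily small charts along orbits in $\supp\nu$, so it only uses $f$ near $K$. If $S$ has boundary, one first extends $f$ across $\partial S$ near $K$. The chart can be taken in the interior because $\nu(\partial S)=0$: in dimension one, an ergodic measure of a diffeomorphism with non-zero exponent is periodic.

\begin{Lemma}\label{Lrect}
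Let $\nu$ be as in Proposition~\ref{PKatok}. Then some point $z\in\supp\nu-\partial S$ has arbitrarily small open neighborhoods whose frontiers lie in $K$.
\end{Lemma}

\begin{proof}
Any two graphs $w^s(p)$ and $w^u(p')$ meet at exactly one point, and transversally. The graphs $w^s(p)$ of different points are disjoint, so they are totally ordered. The same holds for the graphs $w^u(p)$.

We first construct rectangles, as in \cite{dCP}. Fix a countable basis of open sets $B$ of the chart. For each $B$ which meets $P$, consider the graphs of the supremum and of the infimum of $\{\varphi_p:p\in P\cap B\}$. Such a graph $\Gamma$ is a uniform limit of graphs $w^s(p)$, so $\diam f^n(\Gamma\cap K)\le C\theta^n$. As $\nu$ is invariant and has no atoms, $\nu(\Gamma)=0$. The same argument applies to the functions $\psi_p$. Choose $z\in\supp\nu\cap\cl P$ outside these countably many graphs.

If $z\in B$, then $z\in\cl(P\cap B)$, so $z$ lies strictly between the extreme graphs associated with $B$. Hence there are $p_1,\dots,p_4\in P\cap B$ such that
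$$
z\in\Delta(B)=\{\,\varphi_{p_1}(u)<v<\varphi_{p_2}(u),\quad \psi_{p_3}(v)<u<\psi_{p_4}(v)\,\}.
$$
By the bound on the slopes, $\Delta(B)$ lies within distance $3\diam B$ of $z$ in the maximum norm. For small $B$ its frontier is contained in the four graphs.

Fix one such rectangle $\Delta_0$ and let $P_0=P\cap\Delta_0$. If $p\in P_0$, then each half of $w^s(p)-\{p\}$ crosses one of the two unstable graphs which bound $\Delta_0$. Likewise each half of $w^u(p)-\{p\}$ crosses one of the two stable graphs.

Since $\nu$ has no atoms, $K$ is not a point. Take a small $B$ with $z\in B\subset\Delta_0$ and $K\not\subset\Delta(B)$. Being connected, $K$ meets $\fr\Delta(B)$. So it meets $w^s(p)\cup w^u(p)$ for some $p\in P_0$, and then $p\in K$. The point $p$ is not isolated in $K$. Iterating nearby points of $K$ in linearizing coordinates, we see that $K$ meets a branch of $p$. By Proposition~\ref{Pbranch}, applied in the double if necessary, $K$ contains this branch. Replacing $f$ by $f^{-1}$, we may assume that the branch is stable.

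Thus an arc in $K$ crosses some $w^u(p')$ transversally. Since $K$ is closed and invariant, the inclination lemma gives $w^s(p')\subset K$. This graph crosses all the unstable graphs, so in the same way $w^s(p'')\subset K$ for every $p''\in P$. It follows that $K$ meets both unstable branches of every $p''\in P_0$, and Proposition~\ref{Pbranch} gives $w^u(p'')\subset K$. Therefore $\fr\Delta(B)\subset K$ for all small $B$ containing $z$.
\end{proof}

\begin{Lemma}\label{Lzero}
Let $x\in K$ and suppose that $\omega(x)$ carries no ergodic hyperbolic probability. Then $\frac1n\log\|Df^n(x)\|\to0$ and $W^{ss}(x)=\{x\}$.
\end{Lemma}

\begin{proof}
By \cite{Sch}, the limit of $\frac1k\log\max\|Df^k\|$, with the maximum taken over a compact invariant set, is the supremum of the largest exponents of the ergodic probabilities on that set. Apply this to $f$ and $f^{-1}$ on $\omega(x)$. Given $\varepsilon>0$, we get $k$ such that $\|Df^{\pm k}\|<e^{\varepsilon k}$ on a neighborhood of $\omega(x)$. The orbit of $x$ eventually stays there, which gives the first assertion.

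If $y\in W^s(x)-\{x\}$, then for all large $n$ the mean value inequality for $f^{-k}$ gives
$$
d(f^{n+k}x,f^{n+k}y)\ge e^{-\varepsilon k}\,d(f^nx,f^ny)>0.
$$
As $\varepsilon$ is arbitrary, $y\notin W^{ss}(x)$.
\end{proof}

\section{The accumulation lemma.}

We return to the general hypotheses of section~\ref{Snot}. Call a point $x\in K$ \emph{exposed} if it lies in the frontier of a residual domain, or if $W^s(x)\not\subset K$.

\begin{Proposition}\label{Pexposed}
Let $x\in K$ be exposed.
\begin{enumerate}
\item If $\omega(x)$ contains a saddle, then $\omega(x)$ is the orbit of that saddle.
\item In the smooth case, either $\omega(x)$ is a hyperbolic periodic orbit or it carries no ergodic hyperbolic probability.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $\partial S\ne\emptyset$, then $x$ is also exposed in the double, and we take ends and residual domains there. By Proposition~\ref{Pends} and Lemma~\ref{Lper} there are $b\in E(K)$ and $r\ge1$, with $f_*^rb=b$, such that
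\begin{equation}\label{alt}
x\in Z(b)\qquad\text{or}\qquad f^{rn}y\to b\ \text{ for some } y\in W^s(x).
\end{equation}
In both cases $\omega(x)\subset\bigcup_{0\le i<r}Z(f_*^ib)$. Hence
\begin{equation}\label{omega}
\text{every point of $\omega(x)$ is in the frontier of a residual domain.}
\end{equation}

We prove (1). Suppose that $\omega(x)$ contains a saddle $p$ and is not the orbit of $p$. Passing to a multiple of $r$, assume that $f^r$ is linear at $p$. Replace $x$, $y$ and $b$ by their images under a suitable $f^i$, and then replace $f$ by $f^r$. Now \eqref{alt} holds with $r=1$, and the sequence $x_n=f^nx$ does not converge to $p$ but has a subsequence $x_{n_k}\to p$.

No $x_n$ lies on the local stable axis. If infinitely many $x_{n_k}$ were on the local unstable axis, iterating backwards would give $x=p$. So, after taking a subsequence and changing the signs of the coordinates, $x_{n_k}\in Q=\,]0,1[^2$.

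If $x\in Z(b)$, then $Z(b)$ accumulates on $Q$, and we contradict case (1) of Proposition~\ref{Psector}. Therefore $x\notin Z(b)$, and $y_n=f^ny\to b$.

We claim that $y_{n_k}\in Q$ for large $k$. Let $[m_k,m_k']\subset\Z$ be the largest interval containing $n_k$ on which $x_n\in\,]0,\frac12]^2$. Along it the product $uv$ is a positive constant, which tends to $0$ with $k$. So each integer belongs to finitely many of these intervals, and $m_k\to\infty$. By maximality,
$$
u(x_{m_k})>\tfrac1{2\lambda}\qquad\text{and}\qquad v(x_{m'_k})>\tfrac1{2\lambda}.
$$
Since $y\in W^s(x)$, for large $k$ we have $y_n\in\,]-1,1[^2$ on the whole interval, with $u(y_{m_k})>0$ and $v(y_{m_k'})>0$. The linear map preserves the signs of both coordinates, and the claim follows.

Let $V$ be a collar of $b$ and put $Z=Z(b)$. For large $k$, the straight segment from $y_{n_k}\in V$ to $x_{n_k}\notin V$ lies in $Q$ and misses the rim of $V$. So it contains a point of $Z$. Therefore $Z$ accumulates on $Q$.

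We now use the compact connected invariant set $Z$ in place of $K$. The set $V$ is also a collar of $Z$, and defines a fixed end $b\in E(Z)$ with impression $Z$. We have $x\notin Z$ and $d(x_n,Z)\to0$. By Lemma~\ref{Lper}.(2), after passing to a further iterate, $x_n$ converges to a fixed end $b'\in E(Z)$. As $x_n\in K$ and $K\cap V=\emptyset$, we have $b'\ne b$. This contradicts case (2) of Proposition~\ref{Psector} and proves (1).

We prove (2). Let $\nu$ be an ergodic hyperbolic probability on $\omega(x)$. If it has an atom, it is carried by a hyperbolic periodic orbit, and by (1) this orbit is $\omega(x)$. Suppose that it has no atoms, and take $z\in\omega(x)$ as in Lemma~\ref{Lrect}. By \eqref{omega}, $z\in\fr U$ for some residual domain $U$. A neighborhood of $z$ whose frontier lies in $K$ meets the connected set $U$, and hence contains it. These neighborhoods are arbitrarily small, which is impossible.
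\end{proof}

\begin{Theorem}[The accumulation lemma]\label{TA}\quad

Let $S$ be a connected surface, possibly with boundary, with a Borel measure which is finite on compact sets and positive on non-empty open sets. Let $f$ be a measure preserving homeomorphism between open subsets of $S$, and let $K$ be a compact connected subset of its domain with $f(K)=K$.
\begin{enumerate}
\item Every branch of a saddle which meets $K$ is contained in $K$.
\item If $x\in K$ and $\omega(x)$ is infinite and contains a saddle, then $W^s(x)\subset K$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item (1) is Proposition~\ref{Pbranch}, applied in the double if $\partial S\ne\emptyset$. In item (2) the point $x$ is not exposed, by Proposition~\ref{Pexposed}.(1).
\end{proof}

\begin{Theorem}[The accumulation lemma for smooth maps]\label{TB}\quad

Under the hypotheses of Theorem~\ref{TA}, suppose that $f$ is a $C^{1+\alpha}$ diffeomorphism and that the measure has a positive continuous density. Let $x$ be any point of $K$.
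\begin{enumerate}
\item Either $W^{ss}(x)\subset K$, or $W^{ss}(x)$ is the stable manifold of a hyperbolic periodic point $p$. In the second case $K\cap W^{ss}(x)$ is the union of $\{p\}$ and the stable branches of $p$ which meet $K$.
\item If $\omega(x)$ is infinite and carries an ergodic hyperbolic probability, then $W^s(x)\subset K$. In particular this holds if $\omega(x)$ is infinite and $\limsup_n\frac1n\log\|Df^n(x)\|>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that $W^{ss}(x)\not\subset K$. Then $x$ is exposed and $W^{ss}(x)\ne\{x\}$. By Lemma~\ref{Lzero} and Proposition~\ref{Pexposed}.(2), $\omega(x)$ is a hyperbolic periodic orbit. So $x$ lies in the stable manifold of a point $p\in K$ of this orbit. Convergence on that manifold is exponential, hence $W^{ss}(x)=W^s(p)$. Theorem~\ref{TA}.(1) completes the proof of (1).

In item (2) the point $x$ is not exposed, by Proposition~\ref{Pexposed}.(2). The last assertion follows from Lemma~\ref{Lzero}.
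\end{proof}

\begin{Theorem}\label{TC}\quad

Let $U$ be a residual domain of $K$ and let $x\in\fr U$.
\begin{enumerate}
\item Under the hypotheses of Theorem~\ref{TA}, if $\omega(x)$ contains a saddle then it is the orbit of that saddle.
\item Under the hypotheses of Theorem~\ref{TB}, either $x$ lies in the stable manifold of a hyperbolic periodic point, or $\lim_n\frac1n\log\|Df^n(x)\|=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The point $x$ is exposed. Apply Proposition~\ref{Pexposed} and Lemma~\ref{Lzero}.
\end{proof}

\end{document}
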